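\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ent}{\overline{\Gamma}{}^*}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Duality and the entropy region of four variables]{The entropy region of four random variables is not closed under duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymatroid duality acts on conditional mutual informations by complementing the conditioning set. For Gaussian random vectors it amounts to inverting the covariance matrix. The closed entropy region is known to have this symmetry for up to three random variables and to lack it for five or more. We settle the remaining case by showing that it also fails for four. A distribution with twelve atoms violates the dual of the Zhang--Yeung inequality, and no increase in the weight of the three correction terms makes that dual valid. Consequently, Gaussian vectors do not generate the entropy region of four variables. We also prove a determinantal inequality for four blocks that does not follow from the information inequalities and their duals taken together.
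\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Linear inequalities between joint entropies limit what can be achieved in network coding and secret sharing, and they supply inference rules for conditional independence (CI). They describe a convex cone, the entropy region, which is unknown as soon as four random variables are involved. In the absence of a description, one would at least like to know the symmetries of this cone. This paper concerns a symmetry that Gaussian random vectors possess. Question~\ref{q:dual} asks whether the whole region shares it.

Let $X=(X_1,\dots,X_m)$ be a random vector with finitely many values. We write $[m]=\{1,\dots,m\}$, let $X_A$ be the subvector indexed by $A\subseteq[m]$, and abbreviate unions by juxtaposition. The {\em entropy function} of $X$ is $h(A)=H(X_A)$, with natural logarithms. The {\em entropy region} $\Ent_m$ is the closure of the set of all such functions. Its elements are polymatroids, that is, monotone submodular functions with $h(\emptyset)=0$. Every polymatroid $h$ has a {\em dual} polymatroid
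\begin{equation}
\label{eq:polydual}
h^d(A)=h([m]\setminus A)-h([m])+\sum_{i\in A}h(i).
\end{equation}
The following question goes back to Mat\'u\v{s} \cite{Mat92}. We use the formulation of Kaced \cite{Kac18}.

\begin{question}
\label{q:dual}
For which $m$ does $h\in\Ent_m$ imply $h^d\in\Ent_m$?
\end{question}

For $m\le 3$ the implication holds because $\Ent_m$ consists of all polymatroids \cite{ZY97}. Kaced \cite{Kac18} showed that it fails for $m\ge5$, by refuting the dual of the five-variable inequality of \cite{MMRV02}. Csirmaz \cite{Csi21} drew consequences for secret sharing. The case $m=4$ is stated as open in \cite{Kac18}, and we know of no later resolution. Our main result decides it.

\begin{theorem}
\label{thm:main}
There is an entropy function $h$ on $[4]$ with $h^d\notin\Ent_4$. Hence $\Ent_m$ is closed under duality if and only if $m\le3$.
\end{theorem}

The theorem bears on a second problem. Shadbakht and Hassibi \cite{SH11} proposed Gaussian random vectors as a route to the entropy region. For $m\le3$ the cone generated by Gaussian entropies is the whole region, up to additive set functions \cite{SH11,CGY12}. Linear inequalities for the Gaussian cone are multiplicative inequalities for principal minors of positive definite block matrices. See \cite{HJ08,BB26} for blocks of size one, and \cite{Sun26} for an appearance of this cone in quantum information. Since the Gaussian cone is closed under duality, Kaced's theorem separates it from the entropy region for $m\ge5$, and Theorem~\ref{thm:main} does so for $m=4$. We show in Theorem~\ref{thm:chain} that duality does not account for the entire gap.

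Our approach has parallels in the study of Gaussian CI models by Drton and Xiao \cite{DX10}. Following \cite{LM07}, they organize CI statements by a duality that reflects matrix inversion, and they examine a model through the tangent directions at its degenerate points. We apply the duality to inequalities and then test the result along curves that start at a degenerate point of a discrete CI model. Playing terms of order $\varepsilon$ against terms of order $\varepsilon^2$ along a curve is a device used in \cite{Mat07,KR13,Kac18}. The new ingredient is a curve that turns any three-way table without three-way interaction into a test of the dual inequality. Our determinantal inequality is a quantitative form of one of the CI implications found in \cite{DX10}.

Section~\ref{sec:profiles} sets up duality for discrete and Gaussian vectors. Theorem~\ref{thm:main} is proved in Section~\ref{sec:dual}, and the Gaussian cone is treated in Section~\ref{sec:gauss}. Section~\ref{sec:conclusion} comments on the results. Appendix~\ref{sec:appendix} contains the calculations for two examples.

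\section{Profiles and their duals}
\label{sec:profiles}

We describe entropy functions by their conditional mutual informations. In these coordinates duality is a permutation, and discrete and Gaussian vectors can be compared directly.

\subsection{Discrete profiles}

Let $\mathcal R(m)$ be the set of {\em couples} $ij|C$, where $ij$ is a two-element subset of $[m]$ and $C\subseteq[m]\setminus ij$. An empty conditioning set is omitted.

\begin{definition}
The {\em profile} of a set function $h$ is the vector $g\in\RRR^{\mathcal R(m)}$ with
\[
g_{ij|C}=h(iC)+h(jC)-h(ijC)-h(C).
\]
The {\em dual} of $g$ is given by $g^d_{ij|C}=g_{ij|\bar C}$, where $\bar C=[m]\setminus ijC$.
\end{definition}

The profile of a random vector is that of its entropy function, so that $g_{ij|C}=I(X_i;X_j\,|\,X_C)$. Let $\EE_m$ be the closed convex cone generated by the profiles of random vectors with finitely many values. It contains the profile of every element of $\Ent_m$.

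\begin{lemma}
\label{lem:dual}
If $h$ has profile $g$, then $h^d$ has profile $g^d$.
\end{lemma}
\begin{proof}
The last two terms of (\ref{eq:polydual}) do not contribute to the profile. The first term contributes $h(j\bar C)+h(i\bar C)-h(\bar C)-h(ij\bar C)$ at the couple $ij|C$.
\end{proof}

Define the Ingleton expression and a sum of three correction terms by
\[
\square(g)=g_{12|3}+g_{12|4}+g_{34}-g_{12},\qquad
T(g)=g_{12|3}+g_{13|2}+g_{23|1}.
\]
We use two published information inequalities. The first is due to Zhang and Yeung \cite{ZY98}, and the second to Makarychev, Makarychev, Romashchenko and Vereshchagin \cite{MMRV02}.

\begin{proposition}
The following inequalities hold:
\begin{align}
\square(g)+T(g)&\ge0\quad\text{for all } g\in\EE_4,\label{eq:ZY}\\
\square(g)+g_{12|5}+g_{15|2}+g_{25|1}&\ge0\quad\text{for all } g\in\EE_5.\label{eq:MMRV}
\end{align}
\end{proposition}

\subsection{Gaussian profiles}

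Now let $X_1,\dots,X_m$ be jointly Gaussian vectors of arbitrary finite lengths, with mean zero and positive definite joint covariance matrix $\Sigma$. Write $\Sigma_A$ for the covariance matrix of $X_A$, and set $\det\Sigma_\emptyset=1$. The conditional mutual informations
\begin{equation}
\label{eq:gaussprofile}
g_{ij|C}=\frac12\log\frac{\det\Sigma_{iC}\,\det\Sigma_{jC}}{\det\Sigma_{ijC}\,\det\Sigma_C}
\end{equation}
form a {\em Gaussian profile}. Let $\GG_m$ be the closed convex cone generated by these profiles. The next lemma combines two known facts, for which see \cite{Cha03} and \cite{LM07,DX10}.

\begin{lemma}
\label{lem:gauss}
We have $\GG_m^d=\GG_m$ and $\GG_m\subseteq\EE_m\cap\EE_m^d$.
\end{lemma}
\begin{proof}
By Jacobi's identity, $\det\big((\Sigma^{-1})_A\big)=\det\Sigma_{[m]\setminus A}/\det\Sigma$. Thus $\Sigma^{-1}$ has the profile dual to that of $\Sigma$, which gives the first claim.

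Quantize each $X_i$ along a refining sequence of finite partitions that generates the Borel sets. The mutual information between two disjoint groups of quantized vectors converges to that between the original groups, which is finite. Since $g_{ij|C}=I(X_i;X_{jC})-I(X_i;X_C)$, every Gaussian profile lies in $\EE_m$. By the first claim it also lies in $\EE_m^d$.
\end{proof}

\section{Dual inequalities on four variables}
\label{sec:dual}

For $m=4$, the two expressions in (\ref{eq:ZY}) dualize to
\begin{align}
\square(g^d)&=g_{12|4}+g_{12|3}+g_{34|12}-g_{12|34},\label{eq:boxd}\\
T(g^d)&=g_{12|4}+g_{13|4}+g_{23|4}.\label{eq:Td}
\end{align}
Theorem~\ref{thm:main} requires a profile for which their sum is negative. This section establishes a stronger statement.

\begin{theorem}
\label{thm:K}
For every $K\ge0$ there is a random vector $(X_1,\dots,X_4)$ with finitely many values whose profile $g$ satisfies
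\[
\square(g^d)+K\,T(g^d)<0.
\]
\end{theorem}

\subsection{A curve leaving a conditional independence model}

A strictly positive distribution $Q$ on a product of three finite sets has {\em no three-way interaction} if
\begin{equation}
\label{eq:no3}
Q(x_1,x_2,x_3)=a(x_1,x_2)\,b(x_1,x_3)\,c(x_2,x_3)
\end{equation}
for positive functions $a,b,c$. Given such a factorization, let $R$ be the distribution proportional to $b(x_1,x_3)c(x_2,x_3)$. It has two properties:
\begin{enumerate}
\item[(i)] under $R$, the first two coordinates are independent given the third;
\item[(ii)] $R(x_3\,|\,x_1,x_2)=Q(x_3\,|\,x_1,x_2)$ for all $x_1,x_2,x_3$.
\end{enumerate}

For $0\le\varepsilon\le1$, define four random variables as follows. With probability $1-\varepsilon$, draw $(X_1,X_2,X_3)$ from $R$ and put $X_4=(X_1,X_2)$. With probability $\varepsilon$, draw $(X_1,X_2,X_3)$ from $Q$ and let $X_4$ be a new symbol $*$. At $\varepsilon=0$, every term in (\ref{eq:boxd}) and (\ref{eq:Td}) vanishes. The next lemma describes how the curve leaves this CI model. We write $I_Q$ for mutual information between coordinates under $Q$.

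\begin{lemma}
\label{lem:curve}
As $\varepsilon\to0$, the profile $g$ of $(X_1,\dots,X_4)$ satisfies
\begin{align*}
\square(g^d)&=\varepsilon\,\big[I_Q(1;2)-I_Q(1;2\,|\,3)\big]+O(\varepsilon^2),\\
T(g^d)&=\varepsilon\,\big[I_Q(1;2)+I_Q(1;3)+I_Q(2;3)\big].
\end{align*}
\end{lemma}
\begin{proof}
Given a value of $X_4$ other than $*$, both $X_1$ and $X_2$ are constant. Given $X_4=*$, the first three variables have distribution $Q$. Therefore
\[
g_{ij|4}=\varepsilon I_Q(i;j)\quad\text{for } ij\subset[3],\qquad
g_{12|34}=\varepsilon I_Q(1;2\,|\,3).
\]
By (ii), the conditional distribution of $X_3$ given $(X_1,X_2,X_4)$ does not depend on $X_4$. Hence $g_{34|12}=0$.

It remains to bound $g_{12|3}$. The distribution of $(X_1,X_2,X_3)$ is $P=(1-\varepsilon)R+\varepsilon Q$. By (i), its Kullback--Leibler divergence from $R$ splits as
\begin{multline*}
\KL(P\|R)=g_{12|3}+\KL(P_3\|R_3)\\
+\sum_{x_3}P_3(x_3)\big[\KL(P_{1|x_3}\|R_{1|x_3})+\KL(P_{2|x_3}\|R_{2|x_3})\big],
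\end{multline*}
where subscripts indicate marginal and conditional distributions. All divergences are non-negative. Using $\log t\le t-1$, we obtain
\[
0\le g_{12|3}\le\KL(P\|R)\le\sum_x\frac{(P(x)-R(x))^2}{R(x)}
=\varepsilon^2\sum_x\frac{(Q(x)-R(x))^2}{R(x)}.
\]
The last sum is finite and does not depend on $\varepsilon$. Substitution in (\ref{eq:boxd}) and (\ref{eq:Td}) completes the proof.
\end{proof}

\subsection{Tables without three-way interaction}

We now need distributions of the form (\ref{eq:no3}) with weak pairwise dependence and strong conditional dependence. A linear relation among three integers can be enforced by factors that each involve only two of them, because its square is a quadratic polynomial.

\begin{lemma}
\label{lem:triangle}
For every $L>0$ there is a strictly positive distribution $Q$ without three-way interaction such that $I_Q(1;2\,|\,3)>L$ and $I_Q(i;j)<\log2$ for all $ij\subset[3]$.
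\end{lemma}
\begin{proof}
Choose an integer $N$ with $(N+2)/2>e^L$. For $0<t<1$, let $Q_t$ be the distribution on $\{0,\dots,N\}^3$ with
\[
Q_t(x_1,x_2,x_3)\;\propto\;t^{(x_1+x_2+x_3-N)^2}.
\]
Each monomial in the exponent involves at most two coordinates, so $Q_t$ has the form (\ref{eq:no3}).

As $t\to0$, the distribution $Q_t$ converges to the uniform distribution on the $(N+1)(N+2)/2$ solutions of $x_1+x_2+x_3=N$. Let $Y$ have this limiting distribution. Any two of its coordinates determine the third, so
\[
H(Y_i,Y_j)=\log\frac{(N+1)(N+2)}2,\qquad H(Y_i)\le\log(N+1).
\]
It follows that
\begin{gather*}
I(Y_i;Y_j)\le\log\frac{2(N+1)}{N+2}<\log2,\\
I(Y_1;Y_2\,|\,Y_3)=H(Y_1\,|\,Y_3)\ge\log\frac{N+2}2>L.
\end{gather*}
Entropy is continuous on a finite probability simplex. Thus $Q=Q_t$ has the required properties for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Take $Q$ from Lemma~\ref{lem:triangle} with $L=(3K+1)\log2+1$. By Lemma~\ref{lem:curve},
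\[
\square(g^d)+K\,T(g^d)\le\varepsilon\big[(3K+1)\log2-L\big]+O(\varepsilon^2)=-\varepsilon+O(\varepsilon^2).
\]
This is negative for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be the entropy function provided by Theorem~\ref{thm:K} for $K=1$. By Lemma~\ref{lem:dual}, the profile of $h^d$ violates (\ref{eq:ZY}), and so $h^d\notin\Ent_4$. The cases $m\ne4$ were recalled in Section~\ref{sec:intro}.
\end{proof}

Because $K$ is arbitrary, the same construction refutes the duals of many other inequalities.

\begin{corollary}
\label{cor:all}
Let $\alpha>0$ and $\beta_1,\beta_2,\beta_3\in\RRR$. Then the inequality
\[
\alpha\,\square(g)+\beta_1g_{23|1}+\beta_2g_{13|2}+\beta_3g_{12|3}\ge0
\]
fails for the dual of the profile of some strictly positive distribution.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:K} with $K=\max_i|\beta_i|/\alpha$, and use that the coordinates of the profile are non-negative. The violation is strict, so it survives mixing with a small multiple of the uniform distribution.
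\end{proof}

In particular, this applies to every member of the sequence
\[
s\,\square(g)+g_{23|1}+\tfrac{s(s+1)}2\,\big(g_{13|2}+g_{12|3}\big)\ge0,\qquad s=1,2,\dots,
\]
with which Mat\'u\v{s} \cite{Mat07} proved that $\Ent_4$ is not polyhedral.

\subsection{A small counterexample}

For $K=1$, a variant of the construction that allows zeros needs only binary and ternary variables.

\begin{example}
\label{ex:twelve}
Give the twelve states $x_1x_2x_3x_4$ below the indicated probabilities, in units of $1/400$:
\[
\begin{array}{cr@{\qquad}cr@{\qquad}cr}
0000&185&0010&5&1122&185\\
0001&3&0111&5&1121&3\\
0101&1&1011&5&0121&1\\
1001&1&1112&5&1021&1
\end{array}
\]
Appendix~\ref{app:twelve} shows that the profile $g$ of this distribution satisfies
\[
400\,\big[\square(g^d)+T(g^d)\big]<\log\frac{2^{74}\,3^{6}\,7^{28}}{5^{70}}+\frac{32}{185}<-0.11.
\]
This gives a second proof of Theorem~\ref{thm:main}, one that involves no limits.
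\end{example}

\section{Determinantal inequalities on four blocks}
\label{sec:gauss}

By Lemma~\ref{lem:gauss}, every linear inequality for $\EE_m$ yields two determinantal inequalities: the inequality itself and its dual. The results of this section show that further ones exist.

\begin{theorem}
\label{thm:chain}
For every $m\ge4$, we have $\GG_m\subsetneq\EE_m\cap\EE_m^d\subsetneq\EE_m$.
\end{theorem}

\subsection{A quantitative conditional independence implication}

The list of Gaussian CI implications in \cite[Appendix~A]{DX10} contains
\[
\{14,\,14|2,\,14|3,\,23|14\}\;\Longrightarrow\;\{14|23\}.
\]
After relabelling, its dual is $\{12|3,\,12|4,\,12|34,\,34\}\Rightarrow\{12\}$. We turn this implication into a linear inequality whose constant is independent of the block sizes.

\begin{theorem}
\label{thm:eleven}
Every $g\in\GG_4$ satisfies
\begin{equation}
\label{eq:eleven}
g_{12}\le11\,\big(g_{12|3}+g_{12|4}+g_{12|34}+g_{34}\big).
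\end{equation}
\end{theorem}

It suffices to treat the profile $g$ of a single Gaussian vector. Regard the linear span of all its coordinates as a Euclidean space, with covariance as the inner product. Let $V_A$ be the span of the coordinates of $X_A$, and let $\Pi_A$ be the orthogonal projection onto $V_A$. We write $\|\cdot\|$ for the Frobenius norm. Multiplying an operator by an orthogonal projection does not increase this norm.

\begin{lemma}
\label{lem:frob}
For every couple $ij|C$, we have $\|\Pi_i(1-\Pi_C)\Pi_j\|^2\le2g_{ij|C}$.
\end{lemma}
\begin{proof}
Let $\Pi_i'$ and $\Pi_j'$ be the projections onto the residual spaces $(1-\Pi_C)V_i$ and $(1-\Pi_C)V_j$. By the singular value decomposition, these spaces have orthonormal bases whose cross-covariance matrix is diagonal, with entries $\rho_k\in[0,1)$. These entries are the partial canonical correlations, and
\[
\|\Pi_i'\Pi_j'\|^2=\sum_k\rho_k^2\le-\sum_k\log(1-\rho_k^2)=2g_{ij|C}.
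\]
The claim follows from the identity
\[
\Pi_i(1-\Pi_C)\Pi_j=\Pi_i(1-\Pi_C)\,\Pi_i'\Pi_j'\,(1-\Pi_C)\Pi_j.\qedhere
\]
\end{proof}

The Frobenius norm does not bound mutual information from above when a canonical correlation approaches one. It does, however, bound the amount by which the Ingleton expression can be negative.

\begin{lemma}
\label{lem:ingleton}
We have $\square(g)\ge-\|\Pi_1\Pi_2\|^2$.
\end{lemma}
\begin{proof}
Choose canonical coordinates for $X_1$ and $X_2$. They consist of independent pairs $(Y_k,Z_k)$ of standard normal variables with correlations $\rho_k\in[0,1)$, and possibly further coordinates independent of these pairs and of each other. Then $\|\Pi_1\Pi_2\|^2=\sum_k\rho_k^2$.

For each $k$ with $\rho_k^2>3/4$, put
\[
W_k=\frac{\sqrt{\rho_k}}{1+\rho_k}\,(Y_k+Z_k)+\sqrt{\frac{1-\rho_k}{1+\rho_k}}\;N_k,
\]
where the $N_k$ are new independent standard normal variables. This is the usual Gaussian form of Wyner's common variable \cite{Wyn75}. It has variance one and covariance $\sqrt{\rho_k}$ with each of $Y_k$ and $Z_k$. Thus $Y_k$ and $Z_k$ are independent given $W_k$, and
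\[
I(Y_k;W_k\,|\,Z_k)=I(Z_k;W_k\,|\,Y_k)=\frac12\log\frac{1-\rho_k^2}{1-\rho_k}=\frac12\log(1+\rho_k).
\]

Let $X_5$ consist of the $W_k$, or of one new independent normal variable if there are none. The five blocks have a positive definite covariance matrix, so (\ref{eq:MMRV}) applies by Lemma~\ref{lem:gauss}. Independence across $k$ gives
\[
-\square(g)\le-\sum_{\rho_k^2\le3/4}\frac12\log(1-\rho_k^2)+\sum_{\rho_k^2>3/4}\log(1+\rho_k).
\]
For $0\le s\le3/4$, convexity yields $-\frac12\log(1-s)\le(\frac23\log4)\,s\le s$. In the second sum, $\log(1+\rho_k)<\log2<3/4<\rho_k^2$. Each index $k$ therefore contributes at most $\rho_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
Let $S$ be the sum in parentheses in (\ref{eq:eleven}), and put $D=\Pi_3+\Pi_4-\Pi_{34}$. Positive definiteness gives $\dim V_{34}=\dim V_3+\dim V_4$. Expanding $\tr(D^2)$ and applying Lemma~\ref{lem:frob}, we find
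\[
\|D\|^2=2\tr(\Pi_3\Pi_4)=2\|\Pi_3\Pi_4\|^2\le4g_{34}.
\]
Next, multiply the identity
\[
1=(1-\Pi_3)+(1-\Pi_4)-(1-\Pi_{34})+D
\]
by $\Pi_1$ on the left and $\Pi_2$ on the right. Lemma~\ref{lem:frob} and the Cauchy--Schwarz inequality give
\[
\|\Pi_1\Pi_2\|\le\sqrt{2g_{12|3}}+\sqrt{2g_{12|4}}+\sqrt{2g_{12|34}}+2\sqrt{g_{34}}\le\sqrt{10S}.
\]
By Lemma~\ref{lem:ingleton}, $g_{12}\le g_{12|3}+g_{12|4}+g_{34}+10S\le11S$.
\end{proof}

\subsection{A self-dual profile}

To prove Theorem~\ref{thm:chain}, we need a point that violates (\ref{eq:eleven}) and lies in $\EE_4$ together with its dual. We obtain one by adjusting a configuration of a line, a parabola and two points due to Kaced and Romashchenko \cite{KR13}.

\begin{example}
\label{ex:parabola}
Let $q$ be an odd prime. Choose, uniformly and independently, a polynomial $\ell\in\mathbb F_q[x]$ of degree at most one, an ordered pair $(s,s')$ of distinct elements of $\mathbb F_q$, and a non-zero $t\in\mathbb F_q$. Define
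\[
X_1=\ell,\quad X_2=\ell+t(x-s)(x-s'),\quad X_3=(s,\ell(s)),\quad X_4=(s',\ell(s')).
\]
Put $\tau=\log\frac q{q-1}$. Let $g$ be the profile of this vector, with $\tau$ added at each of the six couples whose conditioning set has two elements. The added vector is $\tau/\log2$ times the profile of four bits that are uniform subject to even parity. Hence $g\in\EE_4$.

By Appendix~\ref{app:parabola}, for $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$ we have
\begin{equation}
\label{eq:selfdual}
\begin{aligned}
g_{12}=g_{34|12}&=\log2+\tau,\\
g_{34}=g_{12|34}=g_{12|k}=g_{34|i}&=\tau,\\
g_{ik}=g_{ik|l}=g_{ik|jl}&=\log q,\\
g_{ik|j}&=\log(q/2).
\end{aligned}
\end{equation}
This list shows that $g^d$ is the image of $g$ under the permutation $(13)(24)$. Since $\EE_4$ is invariant under permutations of the variables, $g^d\in\EE_4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The inclusions come from Lemma~\ref{lem:gauss}. Suppose first that $m=4$. The second inclusion is strict by Theorem~\ref{thm:K} and (\ref{eq:ZY}). For the first, take $q=67$ in Example~\ref{ex:parabola}. Then $g\in\EE_4\cap\EE_4^d$, and (\ref{eq:eleven}) would read $\log2+\tau\le44\tau$. But $43\tau<43/66<\log2$, so $g\notin\GG_4$.

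For $m>4$, extend a vector $g\in\RRR^{\mathcal R(4)}$ by giving the couple $ij|C$ the value $g_{ij|C\cap[4]}$ if $ij\subset[4]$, and the value zero otherwise. This corresponds to appending constant random variables. It therefore maps $\EE_4$ into $\EE_m$, and it commutes with duality. Restriction to $\mathcal R(4)$ undoes the extension and maps $\EE_m$ into $\EE_4$ and $\GG_m$ into $\GG_4$. Thus both examples carry over to $[m]$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Four is the smallest number of variables for which the entropy region is not closed under duality. It is also the smallest number for which Gaussian vectors fail to generate the region. We close with two questions that our arguments leave undecided.

First, the violations in Theorem~\ref{thm:K} are large compared with $T(g^d)$, but they are small compared with the other coordinates of $g$. They therefore do not produce a point of $\EE_4$ with $T(g^d)=0$ and $\square(g^d)<0$. We do not know whether such a point exists.

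Second, we have not optimized the constant in (\ref{eq:eleven}). Consider scalar variables with correlations $r_{12}=3t^2$, $r_{34}=0$ and $r_{13}=r_{14}=r_{23}=r_{24}=\sqrt2\,t$. Letting $t\to0$ shows that no constant below $3$ is valid. The best constant thus lies between $3$ and $11$.

\appendix

\section{Calculations for the examples}
\label{sec:appendix}

\subsection{The distribution with twelve atoms}
\label{app:twelve}

In Example~\ref{ex:twelve}, the variables $X_1$ and $X_2$ are constant given $X_4=0$ and given $X_4=2$. On the event $X_4=1$, the weights of $(X_1,X_2)$ for $X_3=0,1,2$ form the tables
\[
\begin{pmatrix}3&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&5\\5&0\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&3\end{pmatrix}.
\]
Consequently,
\begin{align*}
400\,g_{12|4}&=6\log\tfrac35+14\log\tfrac75,\\
400\,g_{13|4}=400\,g_{23|4}&=8\log\tfrac85+2\log\tfrac25,\\
400\,g_{12|34}&=10\log2+6\log\tfrac{15}{16}+4\log\tfrac54,
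\end{align*}
and therefore
\begin{equation}
\label{eq:mainpart}
400\,\big(2g_{12|4}+g_{13|4}+g_{23|4}-g_{12|34}\big)=\log\frac{2^{74}\,3^6\,7^{28}}{5^{70}}<-0.29.
\end{equation}

For the two remaining terms we use Pearson's statistic. Consider a table $\left(\begin{smallmatrix}a&b\\c&0\end{smallmatrix}\right)$ with $a,b,c>0$. By $\log t\le t-1$, its total weight times its mutual information is at most
\[
\frac{(a+b+c)\,bc}{(a+b)(a+c)}<\frac{bc}a.
\]
Given $X_3=1$, the variables $X_1$ and $X_2$ are independent. Given $X_3=0$ or $X_3=2$, their table has $(a,b,c)=(188,1,1)$ after relabelling. Thus $400\,g_{12|3}<2/185$.

Given $X_1\ne X_2$, the variable $X_4$ is constant. Given $(X_1,X_2)=(0,0)$ or $(1,1)$, the table of $(X_3,X_4)$ has $(a,b,c)=(185,3,5)$. Thus $400\,g_{34|12}<30/185$. Adding these two bounds to (\ref{eq:mainpart}) proves the claim in Example~\ref{ex:twelve}.

\subsection{The line and the parabola}
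\label{app:parabola}

Every subvector in Example~\ref{ex:parabola} is uniform on its support. Given $(s,s',t)$, the polynomial $X_2$ is uniform among the quadratics with leading coefficient $t$. Hence $X_2$ is uniform among all quadratics and independent of $(s,s')$. Each of $X_3$ and $X_4$ is uniform on $\mathbb F_q^2$. Every other subvector carries the same information as the data listed in Table~\ref{tab:support}.

\begin{table}[h]
\caption{Support sizes in Example~\ref{ex:parabola}.}
\label{tab:support}
\begin{tabular}{lll}
\hline\hline
Index set & Equivalent data & Size of support\\
\hline
$1$ & $\ell$ & $q^2$\\
$2$ & $X_2$ & $q^2(q-1)$\\
$3$, $4$ & a point of $\mathbb F_q^2$ & $q^2$\\
$12$ & $\ell$, $t$, $\{s,s'\}$ & $q^3(q-1)^2/2$\\
$13$, $14$ & $\ell$ and one abscissa & $q^3$\\
$23$, $24$ & $X_2$ and one abscissa & $q^3(q-1)$\\
$34$, $134$ & $\ell$, $s$, $s'$ & $q^3(q-1)$\\
$123$, $124$, $234$, $1234$ & $\ell$, $t$, $s$, $s'$ & $q^3(q-1)^2$\\
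\hline
\end{tabular}
\end{table}

The entropies are the logarithms of the last column. For conditioning sets with at most one element, they give the values in (\ref{eq:selfdual}) directly. At the couples $12|34$, $34|12$ and $ik|jl$ they give $0$, $\log2$ and $\log(q-1)$, respectively. Adding $\tau$ yields the remaining values in (\ref{eq:selfdual}).

\end{document}
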